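\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\exend}{\hfill$\blacksquare$}

\title{A Nonparametric Approach to Identifying the Markups of Multi-Product Firms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the marginal cost and markup of each product of a multi-product firm from data that do not allocate inputs to products. Every firm has its own unknown cost function, so production may be joint and productivity product-specific. We specify neither a demand system nor a model of conduct. Instead, we assume that the cost function is determined in an unknown way by observed proxies, that shocks are persistent, and that a demand shifter is exogenous given the firm's history. Under these assumptions we give a necessary and sufficient condition for point identification. It can be met with two or three periods of data and a single instrument, even a binary one, whatever the number of products. Counterexamples show that neither the proxy assumption nor persistence can be dropped.
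\end{abstract}

\newpage

Most manufacturing output comes from firms that make several products (Bernard, Redding and Schott 2010). How such a firm responds to a tariff cut or a merger depends on the marginal cost and the markup of each product. The production approach infers the markup from the way inputs vary with output, and its appeal is that it needs no model of demand or conduct (De Loecker and Warzynski 2012). Production data, however, record prices and outputs by product and inputs only by firm. A firm with $J$ products may be efficient at making some and inefficient at making others, and its total cost provides one equation for $J$ unknown productivities.

The literature resolves this input allocation problem by restricting technology or by specifying demand. De Loecker, Goldberg, Khandelwal and Pavcnik (2016) assume that productivity is common to a firm's products and estimate the technology on single-product firms. Dhyne, Petrin, Smeets and Warzynski (2020) estimate a transformation function with one efficiency term per equation. Orr (2022), Valmari (2023), and Caselli, Chatterjee and Li (2026) recover product-specific productivity from the first-order conditions for a specified demand system. Scholz (2026) identifies a joint cost function nonparametrically when productivities are Hicks-neutral and follow an $AR(1)$ process.

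Two recent papers cast doubt on what the production side alone can deliver. Cairncross, Morrow, Orr and Rachapalli (2023) show that a weighted average of a firm's markups is identified, but that the individual markups are sensitive to assumptions about productivity differences within the firm. Scholz (2025) shows that, with unrestricted demand, the production function is in general only set-identified. This leaves open when product-level markups can be recovered without specifying demand, conduct, or the way productivity enters the technology.

We answer this question within the proxy variable tradition of Olley and Pakes (1996). The firm's cost function does not change if its proxies are held fixed, and it does not change if only a demand shifter moves. We show that the data reveal the most informative variable with both properties. Markups are point-identified, firm by firm, if and only if outputs vary in all directions conditional on this control function. We show that one instrument can generate the required variation, provide a formula for marginal costs, and allow for measurement error of unknown distribution. To our knowledge, these are the first point identification results for product-level markups that leave the functional forms of technology, demand, and conduct unspecified.

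\section{Setup}

We consider the firms that make a given set of $J$ products in period $t$. We omit the firm subscript and, where possible, the time subscript. A firm has log outputs $q\in\R^J$, log prices $p\in\R^J$, and log total variable cost
\begin{equation}\label{eq:cost}
c=f(q).
\end{equation}
The log cost function $f$ is specific to the firm and the period. It is a random element of
\[
\mathcal F=\left\{f\in C^1(\R^J):\ \partial f/\partial q_j>0\text{ for all }j\right\}
\]
and absorbs productivity, capital, and input prices. It may exhibit any economies of scale and scope. With the cost elasticities $e=\nabla f(q)$, the marginal cost of product $j$ is $MC_j=e_j\exp(c-q_j)$, and its markup $\mu_j$ satisfies
\[
\ln\mu_j=p_j+q_j-c-\ln e_j .
\]
Identifying marginal costs and markups therefore amounts to identifying $e$.

The researcher observes three vectors. The outcomes $y=(p,q,c,\ldots)$ may also include input quantities, input prices, capital, and the prices and outputs of rivals. The instrument $z$ shifts demand. The history $h$ contains lagged observables and possibly current ones that $z$ does not affect, such as capital. The set of products is chosen before $z$ is realized.

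Everything other than $z$ that determines outcomes is collected in the state $u$, which takes values in a standard Borel space:
\begin{equation}\label{eq:state}
y=m(u,z),\qquad f=F(u).
\end{equation}
The Borel functions $m$ and $F$ are unknown. Demand and conduct enter only through $m$. The second equation excludes $z$ from the cost function.

A \emph{structure} consists of $m$, $F$, and a distribution of $(u,z,h)$ such that equation \eqref{eq:cost} holds almost surely. Two structures are observationally equivalent if they imply the same distribution of $(y,z,h)$. Markups are point-identified if all observationally equivalent structures that satisfy the maintained assumptions imply the same distribution of $(y,z,h,e)$.

\paragraph{Notation.}
For random elements, ``$a$ is a function of $b$'' means that $a=\phi(b)$ almost surely for some Borel function $\phi$. The $\sigma$-field $\sigma(b)$ includes all null sets. Densities are with respect to Lebesgue measure. All proofs are in the Supplemental Appendix.

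\section{Results}

We require the instrument to be exogenous only conditional on the history.

\begin{assumption}\label{as:iv}
$z\indep u\mid h$, and the distribution of $(z,h)$ has the same null sets as the product of its marginals.
\end{assumption}

For example, $z$ may be a firm-specific exchange rate whose innovations are independent shocks with a positive density, with $z_{t-1}$ included in $h$. Its level can then be correlated with productivity. Doraszelski and Li (2025) use an instrument of this type to identify a single-product output elasticity without estimating the law of motion for productivity.

Next, the researcher chooses a subvector $r$ of $(y,z)$ as \emph{proxies}.

\begin{assumption}\label{as:proxy}
The cost function $f$ is a function of $r$.
\end{assumption}

This function is unknown, and productivity may have any dimension. Under Assumption \ref{as:proxy}, $e$ is a function of observables, so point identification pins down the markups of almost every individual firm. Two examples show where proxies come from.

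\begin{example}[Prices as proxies]\label{ex:prices}
Let $f$ be indexed by productivities $\omega\in\R^J$. Suppose that demand shocks and $z$ enter demand through one index per product, collected in $d$, and that demand can be inverted for $d$. Suppose also that the firm's first-order conditions express marginal costs in terms of prices, outputs, and $d$. This covers Bertrand competition, Cournot competition, and joint profit maximization (Berry and Haile 2014). If outputs and marginal costs determine $\omega$, then $(\omega,d)$ is a function of the prices and outputs in the market, and Assumption \ref{as:proxy} holds with $r=y$. Demand-based methods compute this inversion. We use only that it exists.

A simple case is a monopolist with $f(q)=\ln\sum_j\exp((q_j-\omega_j)/\nu)$ and CES demands $q_j=d_j-\sigma_jp_j$, where $0<\nu\le1$ and $\sigma_j>1$. Profit maximization gives
\[
p_j=\ln\frac{\sigma_j}{\nu(\sigma_j-1)}+\frac{1-\nu}{\nu}q_j-\frac{\omega_j}{\nu}.
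\]
Hence $(\omega,d)\mapsto(p,q)$ is an affine bijection, and so is $d\mapsto q$ for each $\omega$. Here $e$ also determines returns to scale $\nu=1/\sum_je_j$, the share $\nu e_j$ of product $j$ in total cost, and productivity $\omega_j=q_j-\nu(c+\ln(\nu e_j))$. \exend
\end{example}

\begin{example}[Inputs as proxies]\label{ex:inputs}
Cost minimization makes the vector of inputs a function of outputs, productivities, capital, and input prices. If this function is one-to-one in the productivities, then Assumption \ref{as:proxy} holds with $r$ consisting of outputs, inputs, capital, and input prices. This is so if the inputs are $\sum_jV_j\exp(q_j-\omega_j)$ for unknown, linearly independent vectors $V_j$. Assumption \ref{as:proxy} then places no restriction on demand or conduct. \exend
\end{example}

Our last assumption makes the history informative about the state. Let $s=\Prob(h\in\cdot\mid u)$ be the distribution of histories among the firms whose current state is $u$.

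\begin{assumption}\label{as:persist}
The researcher maintains one of the following:
\begin{enumerate}
\item[(a)] $u$ is a function of $(y,z)$, and $f$ is a function of $s$.
\item[(b)] If $\phi$ is bounded and $\E[\phi(u)\mid h]=0$, then $\phi(u)=0$.
\end{enumerate}
\end{assumption}

Version (a) combines invertibility with the requirement that firms with different cost functions have different distributions of histories. It involves no completeness condition. Version (b) is bounded completeness and allows more shocks than current observables reveal. Identification is always relative to the version that is maintained.

\begin{example}[Laws of motion]\label{ex:motion}
Suppose that $u=\gamma(h)+\xi$, where $\gamma(h)$ has full support and $\xi$ is independent of $(z,h)$ with a positive continuous density $\pi$. Then $s$ is proportional to $\pi(u-\gamma(h))\Prob(dh)$. If $u\ne u'$ led to the same $s$, then $\pi(\cdot+u-u')$ would be a multiple of $\pi$. The multiple would be one because both integrate to one, and a density cannot be periodic. Thus $u$, and with it $f$, is a function of $s$. If the characteristic function of $\xi$ has no zeros, then version (b) holds by Wiener's Tauberian theorem.

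In the CES model of Example \ref{ex:prices}, let $d=\delta+g(z)$, $u=(\omega,\delta)$, and $h=(y_{t-1},z_{t-1})$. Version (a) then holds if $u_t=\Phi u_{t-1}+\xi_t$ with $\Phi$ nonsingular. Demand shocks may affect future productivity, and the innovations may be correlated.

Lags can replace an external instrument if demand has a longer memory than productivity. Let $d_t=\delta_t+\Lambda d_{t-2}$ and $(\omega_t,\delta_t)=\Phi(\omega_{t-1},d_{t-1})+\xi_t$, with $\xi_t$ independent of the past. Assumptions \ref{as:iv}, \ref{as:proxy}, and \ref{as:persist}(a) then hold with $h=y_{t-1}$, $z=y_{t-2}$, and $g(z)=\Lambda d_{t-2}$. \exend
\end{example}

We now construct the control function. Reweight the population by the Radon--Nikodym derivative of the product of the marginals of $z$ and $h$ with respect to their joint distribution, and call the result $\Prob^*$. Let
\[
b=\Prob^*(h\in\cdot\mid y,z)
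\]
be the reweighted distribution of the history given current observables. Define
\begin{equation}\label{eq:K}
\mathcal K=
\begin{cases}
\sigma(r)\cap\sigma(b)&\text{under Assumption \ref{as:persist}(a)},\\
\{A\in\sigma(r):\ \Prob(A\mid z,h)=\Prob(A\mid h)\}&\text{under Assumption \ref{as:persist}(b)}.
\end{cases}
\end{equation}
In either case, $\mathcal K$ depends only on the distribution of observables.

Call a distribution on $\R^J$ \emph{thick} if every $C^1$ function that vanishes almost surely has a gradient that vanishes almost surely. A distribution with a density is thick, because the zeros of a $C^1$ function at which its gradient is nonzero form a hypersurface. A distribution on a hyperplane is not thick.

Our first theorem characterizes identification.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:iv}--\ref{as:persist}:
\begin{enumerate}
\item[(i)] $\mathcal K=\sigma(\kappa)$ for a control function $\kappa\in[0,1]$ that is both a function of $r$ and a function of $u$. The cost function $f$ is a function of $\kappa$.
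\item[(ii)] The identified set for $e$ consists of the random vectors $\nabla f_\kappa(q)$, where $k\mapsto f_k$ is any Borel map from $[0,1]$ to $\mathcal F$ with $c=f_\kappa(q)$ almost surely.
\item[(iii)] Markups are point-identified if and only if the distribution of $q$ given $\kappa$ is almost surely thick.
\end{enumerate}
\end{theorem}

Firms with the same $\kappa$ have the same cost function, so comparing their costs and outputs reveals marginal costs. The condition in part (iii) involves only observables. It also shows why an instrument is needed. If $z$ is constant in the first model of Example \ref{ex:motion}, then $\kappa$ reveals the entire state and leaves no variation in $q$.

The construction has several antecedents. Nagasawa (2018) uses the conditional distribution of a proxy as a control function for average effects. Nasr-Esfahany, Alizadeh and Shah (2023, Theorem 5.3) identify individual responses to a conditionally exogenous variable in invertible models. Borusyak, Chen, Hull and Lei (2026) (henceforth, BCHL) use the moment condition in the second line of \eqref{eq:K} to identify price counterfactuals in demand systems. The intersection in the first line is the common information of G\'acs and K\"orner (1973).

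Knowing how a firm responds to $z$ is not enough for our purposes. Its response to a scalar instrument reveals one linear combination of its $J$ marginal costs. Analogously, BCHL use at least $J$ instruments for $J$ prices. If $z$ is excluded from the proxies, however, then a firm also shares its cost function with all firms that have the same proxies at other values of $z$, and these firms respond in other directions. The control function links all firms that can be reached by repeating the two comparisons. Our second theorem shows that this can make up for the missing instruments.

\begin{theorem}\label{thm:one}
Maintain Assumptions \ref{as:iv}--\ref{as:persist}.
\begin{enumerate}
\item[(i)] Let $u=(\omega,\delta)$, where $\delta\in\R^J$ has an everywhere positive density given $\omega$, and let $d=\delta+g(z)$. Suppose that $r$ is a one-to-one function of $(\omega,d)$ and that $q$ is a function of $(\omega,d)$ which, for each $\omega$, is a $C^1$ diffeomorphism from $\R^J$ onto an open set. Then markups are point-identified if
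\begin{equation}\label{eq:lattice}
\left|\E\exp\left(i\lambda^\top g(z)\right)\right|<1\quad\text{for all }\lambda\in\R^J\setminus\{0\}.
\end{equation}
Condition \eqref{eq:lattice} is also necessary under Assumption \ref{as:persist}(b), and under Assumption \ref{as:persist}(a) if $u$ is a function of $s$.
\item[(ii)] Let $z$ take the two values $0$ and $1$, and let $(r^0,q^0)$ and $(r^1,q^1)$ be the firm's proxies and outputs at these values. If $q^1$ has a density given $r^0$ and $q^0$ has a density given $r^1$, then markups are point-identified.
\end{enumerate}
\end{theorem}

The additional conditions in Theorem \ref{thm:one} concern only the true structure. They are not imposed on competing structures, and the researcher does not need to know $g$.

If the support of a scalar $z$ is an interval and $g$ is continuous, then condition \eqref{eq:lattice} says that no nontrivial linear combination of $g_1(z),\ldots,g_J(z)$ is constant. One shifter whose effects on the products are linearly independent in this sense therefore identifies all $J$ markups from two periods. Condition \eqref{eq:lattice} also holds for the lagged instrument in Example \ref{ex:motion} if $\Lambda$ is nonsingular.

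Torgovitsky (2015) and D'Haultf{\oe}uille and F\'evrier (2015) iterate comparisons in a similar way in triangular models with monotone unobservables. Part (ii) relies on heterogeneous responses to the instrument, an idea that Caetano and Escanciano (2021) develop for observed covariates. Here the heterogeneity may be latent.

\begin{example}[One binary shock]\label{ex:binary}
In the CES model of Example \ref{ex:prices}, let $d=\delta+\beta z$. The shock $z$ is binary, i.i.d., and independent of the other shocks. The exposure $\beta\in\R^J$ is unobserved, so the state $u=(\omega,\delta,\beta)$ is not a function of $(y,z)$. Let its components be independent stationary Gaussian $AR(1)$ processes with root $\rho\neq0$, and let $h$ contain two lags of $(y,z)$.

Given the instruments, the covariance matrix of $(\delta_{jt},\beta_{jt})$ with $(d_{jt-1},d_{jt-2})$ has determinant $\rho^3\mathrm{Var}(\delta_j)\mathrm{Var}(\beta_j)(z_{t-2}-z_{t-1})$. On the event $z_{t-1}=0$, $z_{t-2}=1$, the state given $h$ is therefore normal with a fixed nonsingular covariance matrix and a mean of full support. Assumption \ref{as:persist}(b) follows as in Example \ref{ex:motion}. Because $(\delta,\delta+\beta)$ has a density given $\omega$, Theorem \ref{thm:one}(ii) applies for any $J$. \exend
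\end{example}

Under Assumption \ref{as:persist}(a) and smoothness, marginal costs can be computed without constructing $\kappa$. Suppose that $(y,z)$ is a smooth function of a subvector $x$ that takes values in an open set $O$ and has a positive density on it. Call a smooth vector field on an open subset of $O$ \emph{neutral} if $r$, or a version of $b$, is constant along its integral curves. Let $\mathcal L$ consist of the fields that can be obtained from neutral ones by taking linear combinations and Lie brackets on common domains.

\begin{theorem}\label{thm:formula}
In this setting, under Assumptions \ref{as:iv}, \ref{as:proxy}, and \ref{as:persist}(a), every $X\in\mathcal L$ satisfies $Xc=\sum_je_jXq_j$ almost everywhere on its domain. Hence, for $X_1,\ldots,X_J\in\mathcal L$,
\begin{equation}\label{eq:formula}
e=\begin{pmatrix}X_1q_1&\cdots&X_1q_J\\ \vdots&&\vdots\\ X_Jq_1&\cdots&X_Jq_J\end{pmatrix}^{-1}
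\begin{pmatrix}X_1c\\ \vdots\\ X_Jc\end{pmatrix}
\end{equation}
at almost every point at which the inverse exists.
\end{theorem}

Neutral fields can be obtained by regression. Let $x=(a,z)$ with $a=(p,q)$, and let $B(a,z)=\E^*[a_{t-1}\mid a,z]$, where $a_{t-1}$ is part of $h$. Suppose that $u\in\R^{2J}$ is smooth in $x$, that $\E[a_{t-1}\mid u]$ is smooth in $u$, and that the Jacobian $B_a$ is nonsingular. Then
\[
X_l=\frac{\partial}{\partial z_l}-\left(B_a^{-1}B_{z_l}\right)^\top\frac{\partial}{\partial a}
\]
holds $B$, and therefore $u$ and $b$, fixed. If $J$ instruments move outputs in linearly independent directions, then these fields suffice for formula \eqref{eq:formula}, and one can take $r=(y,z)$. No integral equation has to be solved. If $r$ depends only on $a$, then $\partial/\partial z_l$ is neutral too, and brackets supply further directions. This is the rank condition of nonlinear control theory (Hermann and Krener 1977). Choosing fewer proxies thus strengthens Assumption \ref{as:proxy} and can reduce the number of instruments needed.

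Recorded outcomes often contain measurement error or shocks that the firm did not anticipate. Our fourth theorem accommodates them by means of the deconvolution argument of Gassiat, Le Corff and Leh\'ericy (2022).

\begin{theorem}\label{thm:error}
Suppose that the data record $(y+\varepsilon,z,h)$. In addition to Assumptions \ref{as:iv}--\ref{as:persist}, maintain that
\begin{enumerate}
\item[(i)] $\varepsilon$ has mean zero and is independent of $(u,z,h)$;
\item[(ii)] $\E\exp(\|y\|^\alpha)<\infty$ for some $\alpha>2$; and
\item[(iii)] there is no complex vector $\zeta$ with $\E[\exp(\zeta^\top y)\mid z,h]=0$ almost surely.
\end{enumerate}
Then the distributions of $(y,z,h)$ and of $\varepsilon$ are identified. If the condition in Theorem \ref{thm:main}(iii) holds, so is the joint distribution of the markups and the recorded data.
\end{theorem}

The components of $\varepsilon$ may be dependent. Condition (ii) requires tails that are lighter than Gaussian. If $y$ is bounded, then condition (ii) holds, and Assumptions \ref{as:iv} and \ref{as:persist}(b) imply condition (iii).

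\section{Nonidentification Exercise}

We now show that Assumptions \ref{as:proxy} and \ref{as:persist} cannot be dropped, even if there is a randomized instrument for each product, marginal costs are constant, and firms are known to be profit-maximizing monopolists.

\paragraph{Data generating processes.}
Let $J=2$, and let $z$ be uniform on $(1,2)^2$ and independent of all other shocks. We write $P_j$, $Q_j$, and $C$ for prices, outputs, and cost in levels. Any $Q_j>0$ and $P_j>MC_j$ maximize profit if marginal cost is constant and the inverse demand at quantity $Q$ is $P_j+(P_j-MC_j)(1-Q/Q_j)$. It therefore suffices to specify outcomes and marginal costs.

The first design has no persistence. Let $\theta$ be uniform on $[0,2\pi)$ and independent of $h$, and let $\psi(\theta)=2+\cos\theta$. For a constant $L>0$, the outcomes are
\begin{gather*}
Q_1=z_2\psi(\theta+z_1),\qquad Q_2=z_2\psi(\theta),\\
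C=Q_1+Q_2+LQ_1Q_2/z_2,\qquad P_1=P_2=3+3L+\sin\theta.
\end{gather*}
In one structure, $u=\theta$ and marginal costs are $(1+L\psi(u),1)$. In the other, $u=\theta+z_1$ modulo $2\pi$ and marginal costs are $(1,1+L\psi(u))$. Rotating the unobservable with the instrument is a device of Benkard and Berry (2006).

The second design has no proxies. The state is a $3\times2$ matrix $A$, and $(Q_1,Q_2,C)^\top=Az$. One can think of $z$ as the sizes of two markets and of $A$ as sales and cost per capita. Marginal costs solve $A_{3l}=MC_1A_{1l}+MC_2A_{2l}$ for $l=1,2$. Let $U\subset\R^6$ be an open ball on whose closure the entries of $A$, the determinant $A_{11}A_{22}-A_{12}A_{21}$, and the marginal costs are positive. Prices equal a constant above all marginal costs, and $h$ is uniform on the unit ball of $\R^6$. In one structure, the density $\pi(A\mid h)$ is proportional to $\exp(h^\top\mathrm{vec}\,A)$ on $U$. In the other, it is $\pi(A\mid h)+\eta D\chi(A)$, where $\chi\ge0$ is a nonzero smooth function with compact support in $U$, $\eta>0$ is small, and
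\[
D=\frac{\partial^2}{\partial A_{31}\partial A_{22}}-\frac{\partial^2}{\partial A_{32}\partial A_{21}}.
\]
This exploits the fact that common regressors do not identify the joint distribution of random coefficients across equations (Masten 2018).

\paragraph{Results.}
The data cannot distinguish the two structures in either design.

\begin{theorem}\label{thm:non}
In each design, the two structures are observationally equivalent, satisfy Assumption \ref{as:iv}, and have $\partial q/\partial z$ nonsingular almost surely. Moreover:
\begin{enumerate}
\item[(i)] In the first design, both satisfy Assumption \ref{as:proxy} with $r=y$, and $u$ is a function of $(y,z)$. Yet $\mu_1\le4$ in one structure and $\mu_1\ge2+3L$ in the other.
\item[(ii)] In the second design, both satisfy Assumption \ref{as:persist}(b). Yet they differ in $\E[\ln\mu_1]$.
\end{enumerate}
\end{theorem}

\section{Concluding Remarks}

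Product-level markups can be identified from production data even if inputs are not allocated, production is joint, and productivity differs across products. Given proxies and persistence, the requirement is exactly that outputs vary in all directions conditional on the control function, and one demand shifter can be enough to meet it.

The proxy assumption is substantive. If prices serve as proxies, it limits the dimension of the shocks to demand and conduct, although not their functional form. This is why our results do not conflict with Scholz (2025). Our analysis is also confined to identification. Formula \eqref{eq:formula} suggests a plug-in estimator, but we have not studied its sampling properties.

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\noindent\hspace*{-1.5em}Benkard, C. L. and S. Berry (2006). On the nonparametric identification of nonlinear simultaneous equations models: Comment on Brown (1983) and Roehrig (1988). \emph{Econometrica} 74.

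Bernard, A., S. Redding and P. Schott (2010). Multiple-product firms and product switching. \emph{American Economic Review} 100.

Berry, S. and P. Haile (2014). Identification in differentiated products markets using market level data. \emph{Econometrica} 82.

Borusyak, K., J. Chen, P. Hull and L. Lei (2026). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.

Caetano, C. and J. C. Escanciano (2021). Identifying multiple marginal effects with a single instrument. \emph{Econometric Theory} 37.

Cairncross, J., P. Morrow, S. Orr and S. Rachapalli (2023). Multi-product markups. Working paper.

Caselli, M., A. Chatterjee and S. Li (2026). Productivity and quality of multi-product firms. International Finance Discussion Paper 1430, Federal Reserve Board.

De Loecker, J., P. Goldberg, A. Khandelwal and N. Pavcnik (2016). Prices, markups, and trade reform. \emph{Econometrica} 84.

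De Loecker, J. and F. Warzynski (2012). Markups and firm-level export status. \emph{American Economic Review} 102.

D'Haultf{\oe}uille, X. and P. F\'evrier (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica} 83.

Dhyne, E., A. Petrin, V. Smeets and F. Warzynski (2020). Theory for extending single-product production function estimation to multi-product settings. Working paper.

Doraszelski, U. and L. Li (2025). A generalized control function approach to production function estimation. arXiv:2511.21578.

G\'acs, P. and J. K\"orner (1973). Common information is far less than mutual information. \emph{Problems of Control and Information Theory} 2.

Gassiat, \'E., S. Le Corff and L. Leh\'ericy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Annals of Statistics} 50.

Hermann, R. and A. Krener (1977). Nonlinear controllability and observability. \emph{IEEE Transactions on Automatic Control} 22.

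Kechris, A. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Masten, M. (2018). Random coefficients on endogenous variables in simultaneous equations models. \emph{Review of Economic Studies} 85.

Nagasawa, K. (2018). Treatment effect estimation with noisy conditioning variables. arXiv:1811.00667.

Nasr-Esfahany, A., M. Alizadeh and D. Shah (2023). Counterfactual identifiability of bijective causal models. \emph{International Conference on Machine Learning}.

Olley, G. S. and A. Pakes (1996). The dynamics of productivity in the telecommunications equipment industry. \emph{Econometrica} 64.

Orr, S. (2022). Within-firm productivity dispersion: Estimates and implications. \emph{Journal of Political Economy} 130.

Scholz, N. (2025). Estimating multi-product production functions: What can we learn without demand assumptions? Working paper, University of Warwick.

Scholz, N. (2026). Non-separable joint cost functions and returns to scope: Identification and testing. Working paper, University of Warwick.

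Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83.

Valmari, N. (2023). Estimating production functions of multiproduct firms. \emph{Review of Economic Studies} 90.
\par
\endgroup

\newpage
\section*{Supplemental Appendix}

We give $C^1(\R^J)$ the topology of locally uniform convergence of functions and their gradients. It is a Polish space, $\mathcal F$ is a Borel subset, and $(f,q)\mapsto(f(q),\nabla f(q))$ is continuous.

By Assumption \ref{as:iv}, the distribution of $(u,z,h)$ is $\Prob(du\mid h)\Prob(dz,dh)$. Reweighting turns it into
\begin{equation}\label{eq:star}
\Prob^*(du,dz,dh)=\Prob(du,dh)\,\Prob(dz).
\end{equation}
The measures $\Prob$ and $\Prob^*$ have the same null sets.

\paragraph{Proof of Theorem \ref{thm:main}.}
We take the three parts in order.

\emph{Part (i).} Consider any structure that satisfies the assumptions. Under Assumption \ref{as:persist}(a), $\sigma(y,z)=\sigma(u,z)$. Equation \eqref{eq:star} therefore gives
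\[
b=\Prob^*(h\in\cdot\mid u,z)=\Prob(h\in\cdot\mid u)=s,
\]
so that
\begin{equation}\label{eq:Ka}
\mathcal K=\sigma(r)\cap\sigma(s).
\end{equation}

Under Assumption \ref{as:persist}(b), we claim that
\begin{equation}\label{eq:Kb}
\mathcal K=\sigma(r)\cap\sigma(u).
\end{equation}
The inclusion $\supseteq$ follows from $z\indep u\mid h$. For the converse, let $A\in\mathcal K$ and use equation \eqref{eq:state} to write $1_A=\phi(u,z)$. Then
\[
\int\phi(u',z)\,\Prob(du'\mid h)=\Prob(A\mid z,h)=\Prob(A\mid h)
\]
for almost every $(z,h)$, also with respect to the product of the marginals. Integrating over $z$ shows that $\bar\phi(u)=\int\phi(u,z')\Prob(dz')$ satisfies $\E[\bar\phi(u)\mid h]=\Prob(A\mid h)$. By Fubini's theorem, $\E[\phi(u,z')-\bar\phi(u)\mid h]=0$ for almost every fixed $z'$. Completeness gives $\phi(u,z')=\bar\phi(u)$ almost surely for these $z'$. By equation \eqref{eq:star}, $1_A=\bar\phi(u)$ almost surely under $\Prob^*$, and hence under $\Prob$. This proves equation \eqref{eq:Kb}.

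In both cases $\mathcal K$ is a $\sigma$-field contained in $\sigma(r)$ and in $\sigma(u)$. Because $L^2(\sigma(r))$ is separable, $\mathcal K$ is generated up to null sets by countably many events $A_n$. Set $\kappa=\sum_{n\ge1}3^{-n}1_{A_n}$. By definition \eqref{eq:K}, we can use the same function of $r$ as $\kappa$ in all observationally equivalent structures. Finally, $f$ is measurable with respect to $\sigma(r)$ by Assumption \ref{as:proxy}. It is measurable with respect to $\sigma(u)$ by equation \eqref{eq:state}, and with respect to $\sigma(s)$ under Assumption \ref{as:persist}(a). Equations \eqref{eq:Ka} and \eqref{eq:Kb} imply that $f$ is a function of $\kappa$.

\emph{Part (ii).} By part (i), the cost function in any observationally equivalent structure has the form $f_\kappa$, and it satisfies $c=f_\kappa(q)$. Conversely, let $k\mapsto f_k$ be Borel with $c=f_\kappa(q)$. In the true structure, $\kappa$ is a function of $u$, so we can replace $F(u)$ with $f_\kappa$ and leave everything else unchanged. This preserves the observables, equation \eqref{eq:cost}, Assumption \ref{as:iv}, and Assumption \ref{as:persist}(b). It preserves Assumption \ref{as:proxy} because $\kappa$ is a function of $r$, and Assumption \ref{as:persist}(a) because of equation \eqref{eq:Ka}.

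\emph{Part (iii).} Let $f^0_\kappa$ be the true cost function, and let $G_k$ be the distribution of $q$ given $\kappa=k$. For any map as in part (ii), $f_k-f^0_k$ vanishes $G_k$-almost surely for almost every $k$. If $G_\kappa$ is almost surely thick, then $\nabla f_\kappa(q)=\nabla f^0_\kappa(q)$ almost surely. This proves sufficiency.

For necessity, consider the Borel set
\[
S=\left\{(k,\tilde f)\in[0,1]\times\mathcal F:\ G_k(\tilde f=f^0_k)=1,\ G_k(\nabla\tilde f\neq\nabla f^0_k)>0\right\}.
\]
Its section at $k$ is empty if $G_k$ is thick. Otherwise, some $\phi\in C^1(\R^J)$ vanishes $G_k$-almost surely and has a nonzero gradient with positive probability on some open ball. Let $\chi$ be smooth, compactly supported, and equal to one on this ball. The partial derivatives of $f^0_k$ are bounded away from zero on the support of $\chi$. Hence $(k,f^0_k+\eta\chi\phi)\in S$ for small $\eta>0$. The projection of $S$ is thus $\{k:G_k\text{ is not thick}\}$.

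The projection of a Borel subset of a product of standard Borel spaces is universally measurable, and the subset admits a universally measurable selection (the Jankov--von Neumann theorem; Kechris 1995, Theorems 18.1 and 21.10). Let $f_k$ equal such a selection on the projection of $S$ and $f^0_k$ elsewhere. After a change on a null set, $k\mapsto f_k$ is Borel, and it satisfies $c=f_\kappa(q)$. If the projection has positive probability, then $\nabla f_\kappa(q)\ne\nabla f^0_\kappa(q)$ with positive probability. Both are functions of observables, so part (ii) shows that point identification fails.

\paragraph{Proof of Theorem \ref{thm:one}.}
We first prove sufficiency in part (i). By Theorem \ref{thm:main}(i), there are Borel functions with values in $[0,1]$ such that
\[
\kappa=K(\omega,\delta+g(z))=K'(\omega,\delta)
\]
almost surely. By equation \eqref{eq:star} and the positive density of $\delta$, for almost every $\omega$ and almost every $z$ the second equality holds for Lebesgue-almost every $\delta$. Fix such an $\omega$ and define
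\[
\Gamma=\{v\in\R^J:\ K(\omega,\cdot+v)=K(\omega,\cdot)\text{ almost everywhere}\}.
\]
This is a subgroup of $\R^J$. It is closed because translation is continuous in $L^1_{\mathrm{loc}}$. It contains $g(z)-g(z')$ almost surely, where $z'$ is an independent copy of $z$.

Every proper closed subgroup of $\R^J$ is contained in $\{v:\lambda^\top v\in2\pi\mathbb Z\}$ for some $\lambda\ne0$. If $\Gamma$ were proper, we would therefore have
\[
\left|\E\exp(i\lambda^\top g(z))\right|^2=\E\exp\left(i\lambda^\top(g(z)-g(z'))\right)=1,
\]
contrary to condition \eqref{eq:lattice}. Hence $\Gamma=\R^J$, and $K(\omega,\cdot)$ is constant almost everywhere. It follows that $\kappa$ is a function of $\omega$. Given $\omega$, the index $d$ has a density under $\Prob^*$ and thus under $\Prob$, and so does $q$. Consequently, $q$ has a density given $\kappa$, and Theorem \ref{thm:main}(iii) applies.

Next, we prove necessity in part (i). Under either stated condition, equations \eqref{eq:Ka} and \eqref{eq:Kb} give $\mathcal K=\sigma(r)\cap\sigma(u)$. If condition \eqref{eq:lattice} fails at $\lambda\neq0$, then $\exp(i\lambda^\top g(z))$ is almost surely constant. The pair $(\omega,\exp(i\lambda^\top d))$ is then a function of $u$ as well as of $r$, and hence a function of $\kappa$. Let $d_\omega(q)$ be the inverse of the map from $d$ to $q$. Given $\kappa$, the value of $\omega$ is fixed, and $\lambda^\top d_\omega(q)$ equals a constant $\vartheta$ modulo $2\pi$. Let $\chi$ be smooth with compact support in the domain of $d_\omega$, and let it equal one with positive conditional probability. The function
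\[
\chi(q)\sin\left(\lambda^\top d_\omega(q)-\vartheta\right)
\]
vanishes almost surely. Its gradient is almost surely $\pm\chi(q)\nabla(\lambda^\top d_\omega)(q)$, which is nonzero with positive probability. The distribution of $q$ given $\kappa$ is therefore not thick.

Finally, we prove part (ii). Write $\kappa=K(r)=K'(u)$. Equation \eqref{eq:star} implies $K(r^0)=K(r^1)=K'(u)$ almost surely. Because $\kappa$ is a function of $r^0$, the vector $q^1$ has a density given $\kappa$. By symmetry, so does $q^0$. Since $q\in\{q^0,q^1\}$, the conditional distribution of $q$ is bounded by the sum of the conditional distributions of $q^0$ and $q^1$. It therefore has a density, and Theorem \ref{thm:main}(iii) applies.

\paragraph{Proof of Theorem \ref{thm:formula}.}
View $\kappa$ as a bounded measurable function on $O$. Let $X$ be a smooth vector field with local flow $T_\tau$. For a test function $\psi$ in its domain and small $\tau$, let $\psi_\tau$ be the density of the image of $\psi(x)dx$ under $T_\tau$. Then $\partial_\tau\psi_\tau=-\mathrm{div}(\psi_\tau X)$, so that
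\begin{equation}\label{eq:flow}
\frac{d}{d\tau}\int\kappa(T_\tau x)\psi(x)\,dx=-\int\kappa\,\mathrm{div}(\psi_\tau X)\,dx=\langle X\kappa,\psi_\tau\rangle,
\end{equation}
where $X\kappa$ is the derivative in the sense of distributions.

The control function equals a function of $r$ almost everywhere, and also a function of $b$. If $X$ is neutral, one of these two functions is invariant under its flow. Because $T_\tau$ preserves null sets, the left-hand side of equation \eqref{eq:flow} vanishes, and $X\kappa=0$. This property is preserved by linear combinations. It is preserved by brackets because $[X,X']\kappa=X(X'\kappa)-X'(X\kappa)$ for distributions. Hence $X\kappa=0$ for every $X\in\mathcal L$.

Fix $X\in\mathcal L$ and a ball with compact closure in its domain. For every sufficiently small $\tau$, equation \eqref{eq:flow} now gives $\kappa\circ T_\tau=\kappa$ almost everywhere on the ball. Combining this with $c=f_\kappa(q)$ shows that, for almost every $x$ in the ball,
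\[
c(T_\tau x)=f_{\kappa(x)}\left(q(T_\tau x)\right)\quad\text{for all sufficiently small rational }\tau.
\]
Both sides are differentiable in $\tau$. Their derivatives at zero are $Xc$ and $\sum_je_jXq_j$. Countably many balls cover the domain, which proves the first claim. Stacking $J$ such equations gives formula \eqref{eq:formula}.

\paragraph{Proof of Theorem \ref{thm:error}.}
Consider two structures that imply the same recorded data, and mark the second with a tilde. For a bounded function $w(z,h)$, define $M_w(\zeta)=\E[w(z,h)\exp(i\zeta^\top y)]$. By condition (ii) and Young's inequality, $M_w$ is entire of order at most $\alpha/(\alpha-1)<2$. Likewise, $\tilde M_w$ is entire of order less than two.

Let $\varphi$ be the characteristic function of $\varepsilon$. Condition (i) gives $\varphi M_w=\tilde\varphi\tilde M_w$ for real $\zeta$. Since $\varphi$ and $\tilde\varphi$ are nonzero near the origin,
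\[
M_w\tilde M_{w'}=\tilde M_wM_{w'}
\]
holds there for all $w$ and $w'$, and thus for all complex $\zeta$. By condition (iii), the functions $M_w$ have no common zero. Setting $R=\tilde M_w/M_w$ wherever $M_w\neq0$ therefore defines an entire function with $\tilde M_w=RM_w$ for all $w$. It has no zeros because the $\tilde M_w$ have no common zero.

On any complex line through the origin, $M_1$ and $\tilde M_1$ thus have the same zeros with the same multiplicities. Both have order less than two and equal one at the origin. By Hadamard's factorization theorem, $R$ is the exponential of a linear function on this line. Because the errors have mean zero, $\nabla R(0)=i(\E\tilde y-\E y)=0$. Hence $R=1$ and $M_w=\tilde M_w$ for all $w$, which identifies the distribution of $(y,z,h)$.

Since $M_1\ne0$ on a dense set of real vectors, continuity gives $\varphi=\tilde\varphi$. Under the condition in Theorem \ref{thm:main}(iii), the distribution of $(y,z,h,e)$ is identified. The last claim follows because $\varepsilon$ is independent of this vector.

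\paragraph{Proof of Theorem \ref{thm:non}.}
In the first design, both $\theta$ and $\theta+z_1$ modulo $2\pi$ are uniform and independent of $(z,h)$. Both structures therefore satisfy Assumption \ref{as:iv}, and they have the same observables by construction. Both satisfy equation \eqref{eq:cost} because
\[
C=\left(1+L\psi(\theta)\right)Q_1+Q_2=Q_1+\left(1+L\psi(\theta+z_1)\right)Q_2.
\]
Holding the respective state fixed, the Jacobian determinants of $(Q_1,Q_2)$ with respect to $z$ are $z_2\psi'(\theta+z_1)\psi(\theta)$ and $z_2\psi'(\theta)\psi(\theta+z_1)$. They are nonzero almost surely.

The outcomes reveal $z_2=LQ_1Q_2/(C-Q_1-Q_2)$, and hence $\psi(\theta)$ and $\psi(\theta+z_1)$. Assumption \ref{as:proxy} therefore holds in both structures. Prices reveal $\sin\theta$, so $\theta$ and both states are functions of $(y,z)$. Prices lie in $[2+3L,4+3L]$ and exceed marginal costs. Finally, $MC_1\ge1+L$ in the first structure and $MC_1=1$ in the second, which gives the bounds on $\mu_1$.

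In the second design, Assumption \ref{as:iv} and the nonsingularity of $\partial q/\partial z$ hold by construction. Because $\pi$ is bounded away from zero and $\int D\chi=0$, the perturbed function is a positive density for small $\eta$. For any smooth $\phi$,
\[
D\left[\phi(Az)\right]=(z_1z_2-z_2z_1)\frac{\partial^2\phi}{\partial Q_2\partial C}(Az)=0.
\]
Integration by parts gives $\int\phi(Az)D\chi(A)\,dA=0$, so the structures are observationally equivalent.

To verify Assumption \ref{as:persist}(b), let $\phi$ be bounded with $\E[\phi(A)\mid h]=0$ in either structure. Then $\int\phi(A)\pi(A\mid h)\,dA$ equals a constant $k$ for almost every $h$. The Laplace transform of $(\phi-k)1_U$ thus vanishes on the unit ball, so $\phi=k$ almost everywhere on $U$. As $\phi(A)$ has mean zero, $k=0$.

It remains to compare markups. Cramer's rule gives
\[
MC_1=\frac{N}{A_{11}A_{22}-A_{12}A_{21}},\qquad N=A_{31}A_{22}-A_{32}A_{21}>0.
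\]
The denominator does not involve the third row of $A$. Hence
\[
D\ln MC_1=D\ln N=\frac2N-\frac{A_{31}A_{22}-A_{32}A_{21}}{N^2}=\frac1N.
\]
Integrating by parts once more, the perturbation changes $\E[\ln\mu_1]$ by $-\eta\int(\chi/N)\,dA<0$.

\end{document}
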